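\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Three polygonal numbers with a prime length]{Sums of three polygonal numbers with a prime ``length'': below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $m\geq 3$ be odd. We show that all but $O(N^{1/2-\delta})$ integers $n\leq N$ are sums of three generalized $m$-gonal numbers in which one parameter is a prime and the other two have a bounded number of prime factors. The same holds for sums of three squares when $n\equiv 3\pmod 8$. With three primes such a bound is false in general: if $m\not\equiv 1\pmod 3$, a spinor obstruction produces $\gg (N/\log N)^{1/2}$ exceptions. For triangular numbers this refutes a prediction of Banerjee, Kane, and Kim.
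\end{abstract}
\maketitle

\section{Introduction}
Let $m\geq 3$. The generalized $m$-gonal number of \emph{length} $x\in\Z$ is
\[
p_m(x):=\frac{(m-2)x^2-(m-4)x}{2}.
\]
We study the equation
\begin{equation}\label{eqn:main}
p_m(x)+p_m(y)+p_m(z)=n
\end{equation}
with lengths that are primes or almost primes. With $a=2(m-2)$, $b=4-m$, and $h=4an+3b^2$, it takes the form
\begin{equation}\label{eqn:squares}
(ax+b)^2+(ay+b)^2+(az+b)^2=h.
\end{equation}

For odd $m$ with $\gcd(m-4,15)=1$, Banerjee, Kane, and Kim \cite{BKK} solved \eqref{eqn:main} with lengths having at most $6361$ prime factors, provided that $n$ is large and the squarefree part of $h$ is at least $(\log h)^7$. This leaves out $N^{1/2+o(1)}$ integers $n\leq N$. On numerical grounds they also predicted that, for $m=3$, every large $n$ has a representation in which each of $|x|,|y|,|z|$ is $0$, $1$, or a prime.

Our main result makes one length a genuine prime and, at the same time, brings the exceptional set below $N^{1/2}$ by a power of $N$. For $x\neq0$, let $\Omega(x)$ denote the number of prime factors of $x$, counted with multiplicity.

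\begin{theorem}\label{thm:main}
There are absolute constants $\delta>0$ and $R$ with the following properties.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item Let $m\geq3$ be odd. For all but $O_m(N^{1/2-\delta})$ positive integers $n\leq N$, equation \eqref{eqn:main} has a solution with $z$ prime, $xy\neq 0$, and $\Omega(x),\Omega(y)\leq R$.
\item For all but $O(N^{1/2-\delta})$ positive integers $n\leq N$ with $n\equiv3\pmod 8$, the equation $x^2+y^2+z^2=n$ has such a solution.
\end{enumerate}
\end{theorem}

One might expect part (1) to remain true with three prime lengths. It does not, and in particular the prediction of \cite{BKK} recalled above is false.

\begin{theorem}\label{thm:obstruction}
Let $m\geq 3$ be odd with $m\not\equiv1\pmod3$. For large $N$ there are $\gg_m (N/\log N)^{1/2}$ positive integers $n\leq N$ for which \eqref{eqn:main} is solvable in $\Z_p^\times$ for every prime $p$, but has no solution in which each of $|x|,|y|,|z|$ is $0$, $1$, or a prime.
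\end{theorem}

\begin{remark}
We do not obtain a prime length for every large $n$, and we have not computed $\delta$ or $R$. Theorem \ref{thm:main} uses the zero-free half-plane for Dirichlet and Hecke $L$-functions from the recent preprints \cite{OpenAI,Liu}; it is stated as Theorem \ref{thm:qrh} below. Theorem \ref{thm:obstruction} does not use it.
\end{remark}

For three squares, almost-prime solutions for all large $n$ subject to the natural congruence conditions go back to Blomer and Br\"udern \cite{BB}. She, Sun, and Zhou \cite{SSZ} obtain $27$ prime factors in each variable, and $18$ odd prime factors when only one variable is restricted. These arguments sieve the lattice points on the sphere and cannot produce a prime. The circle method does produce primes, with $O(N^{17/20+\varepsilon})$ exceptions by work of Harman and Kumchev \cite{HK}. However, a mean-square estimate over $n\leq N$ cannot give fewer than about $N^{1/2}$ exceptions, even if the number of representations exhibits square-root cancellation. We know of no earlier bound $O(N^{1/2-\delta})$ with a prime variable, even with the other two variables unrestricted. Such a bound has consequences for all large $n$. For instance, for odd $m$ every large $n$ is a sum of four $m$-gonal numbers with two almost prime lengths and two prime lengths, one of the primes being less than $n^{(1-\delta)/2}$; compare \cite{Ng}, where all four lengths are almost primes.

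To prove Theorem \ref{thm:main}, we let $z$ run over primes and detect when $h-(az+b)^2$ is a sum of two squares. For this we use the half-dimensional sieve followed by a switching argument, a scheme due to Iwaniec \cite{Iw}. Friedlander and Iwaniec \cite{FI}, \cite[Chapter 14]{Opera} combined it with automorphic forms to find prime coordinates on quadrics, assuming a hypothesis of Elliott--Halberstam type. We observe that the level of distribution needed for a given $h$ holds outside a set of size $N^{1/2-\delta}$. Since this is smaller than the set of integers with any given squarefree part, the switching must be carried out uniformly in the square part of $h$.

It then remains to control $x$ and $y$, including the congruence conditions implicit in \eqref{eqn:squares}. We place $z$ in a progression that forces many split primes to divide $h-(az+b)^2$, so that each solution can be rotated in many ways without changing $z$, and we sieve over these rotations. Using split primes to move a representation by a binary form is a classical device from Linnik's school. See \cite{HB,BGLR} for equidistribution and almost primes in the related equation $p+x^2+y^2=n$. The obstruction behind Theorem \ref{thm:obstruction} is of the kind found by Haensch and Kane \cite{HaK} for $m\equiv2\pmod{12}$, and explained in general in \cite{CTX}. For odd $m$ it is triggered by the fact that almost all primes are coprime to $6$.

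The sections are arranged as follows. Section \ref{sec:prelim} fixes notation and states the facts about primes and sieves that we use. Section \ref{sec:obstruction} proves Theorem \ref{thm:obstruction}. In Section \ref{sec:duke} we count points in residue classes on a sphere and on a hyperboloid. The exceptional set is defined and bounded in Section \ref{sec:level}, and the rotations are constructed in Section \ref{sec:rotations}. Section \ref{sec:half} produces the prime length, and Section \ref{sec:final} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and notation}
Fix coprime integers $a\geq1$ and $b$ with $4\nmid a$ and $a+b$ odd, and write $\ell(x):=ax+b$. Let $a_1$ be the odd part of $a$. We call a positive integer $h$ \emph{admissible} if
\[
h\equiv3\pmod 8\qquad\text{and}\qquad h\equiv 3b^2\pmod a.
\]
For odd $m$, the numbers $a,b,h$ in \eqref{eqn:squares} satisfy these conditions for every $n\geq 1$. Part (2) of Theorem \ref{thm:main} is the case $(a,b)=(1,0)$. We write $h=tf^2$ with $t$ squarefree, so that $f$ is odd and $t\equiv3\pmod 8$.

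Throughout, $\eta\in(0,1/50)$ is a small absolute constant, fixed in Section \ref{sec:half}. The parameter $B$ is sufficiently large in terms of $a,b,\eta$, and from Section \ref{sec:level} on we assume that $B^2<h\leq2B^2$. Put
\[
\LL:=\log B,\qquad w:=\LL^{1/4},\qquad \Theta:=\exp(\LL^{1/3}),\qquad P:=\exp(\LL^{1/2}).
\]
The norm of $\xi\in\Q(i)$ is denoted by $\Nm\xi$. For $q\geq1$, let $C(q)$ be the image in $(\Z[i]/q)^\times$ of the elements of norm one in $\prod_{p\mid q}\Z_p[i]$. For odd $q$ this is the group of all residues of norm $1$ modulo $q$, and $|C(p)|=p-\leg{-1}{p}$ for odd primes $p$.

\subsection{Character sums over primes}
The following theorem is due to OpenAI \cite{OpenAI} for Dirichlet characters. For $\Q(i)$ it is a case of the main theorem of Liu \cite{Liu}, which extends work of Cureton and Thorner. Any fixed abscissa less than $1$ would serve our purposes.

\begin{theorem}\label{thm:qrh}
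No Dirichlet $L$-function, and no $L$-function of a finite-order Hecke character of $\Q(i)$, has a zero with real part greater than $7/8$.
\end{theorem}

By the explicit formula, if $\chi$ and $\psi$ are non-principal characters of $(\Z/q)^\times$ and $(\Z[i]/q)^\times$, then
\begin{equation}\label{eqn:pnt}
\sum_{p\leq x}\chi(p)\ll x^{9/10}\log^2(2q),\qquad \sum_{\Nm\pi\leq x}\psi(\pi)\ll x^{9/10}\log^2(2q),
\end{equation}
where $\pi$ runs over the prime elements of $\Z[i]$.

\begin{lemma}\label{lem:mertens}
Let $\chi$ be a non-principal Dirichlet character of modulus at most $B^3$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item The sum $\sum_{y_1<p\leq y_2}\chi(p)/p$ is $O(1/\log y_1)$ if $y_1\geq\LL^{100}$, and $O(1)$ if $y_1\geq w$.
\item If $1\leq k\leq B^{10}$, then $\sum_{p\mid k,\ p>w}1/p\ll1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eqn:pnt} by partial summation. The other two follow because $\sum_{w<p\leq \LL^{100}}1/p\ll1$ and $k$ has $O(\LL)$ prime factors.
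\end{proof}

\subsection{Sieve weights}
Let $\mathcal P$ be a set of primes less than $y$. \emph{Sieve weights of level $D$} are numbers $\lambda_d^\pm\in[-1,1]$, supported on squarefree $d\leq D$ composed of primes in $\mathcal P$, such that for all $c$
\[
\sum_{d\mid c}\lambda_d^-\leq \mathbf 1(c\text{ has no prime factor in }\mathcal P)\leq\sum_{d\mid c}\lambda_d^+.
\]
A multiplicative function $g$ with $0\leq g(p)<1$ has \emph{dimension $\kappa$}, with constant $K$, if
\[
\prod_{\substack{y_1\leq p<y_2\\ p\in\mathcal P}}(1-g(p))^{-1}\leq\left(\frac{\log y_2}{\log y_1}\right)^{\kappa}\left(1+\frac K{\log y_1}\right)\qquad(2\leq y_1<y_2).
\]
In all our applications $K$ is absolute. Put $\mathcal V:=\prod_{p\in\mathcal P}(1-g(p))$. We use the fundamental lemma and the half-dimensional sieve in the following forms; see \cite[Chapters 6, 11, and 14]{Opera}.

\begin{lemma}\label{lem:sieve}
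Let $D=y^s$. In each of the following cases there are sieve weights of level $D$, independent of $g$, with the stated property.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item If $s$ is large enough in terms of $\kappa$ and $K$, then $\sum_d\lambda_d^\pm g(d)=\mathcal V(1+O_{\kappa,K}(e^{-s}))$.
\item If $\kappa=1/2$ and $1\leq s\leq2$, then $\sum_d\lambda_d^+g(d)\ll_K\mathcal V$ and, with an absolute $c>0$,
\[
\sum_d\lambda_d^-g(d)\geq\mathcal V\left(c\sqrt{s-1}-O_K\big((\log D)^{-1/6}\big)\right).
\]
\end{enumerate}
\end{lemma}

\section{The obstruction to three prime lengths}\label{sec:obstruction}
The relevant spinor exception has a short direct proof.

\begin{lemma}\label{lem:spinor}
Suppose that every prime factor of $k\geq 1$ is congruent to $1$ modulo $3$. Then $X^2+Y^2+Z^2=3k^2$ has no solution with $X\equiv Y\equiv Z\equiv5k\pmod{12}$.
\end{lemma}
\begin{proof}
Given such a solution, write $X=Z+12u$ and $Y=Z+12v$, and put $s:=(X+Y+Z)/3=Z+4(u+v)$. Since $9k^2-9s^2=(X-Y)^2+(Y-Z)^2+(Z-X)^2$, we have
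\begin{equation}\label{eqn:normidentity}
(k-s)(k+s)=32(u^2-uv+v^2).
\end{equation}
Modulo $3$ this reads $s^2\equiv1+(u+v)^2$, which forces $3\mid u+v$. Hence $s\equiv5k\pmod{12}$, so that
\[
k+s\equiv6\pmod{12},\qquad k-s\equiv2\pmod3.
\]
Both numbers are nonzero, their product is non-negative, and their sum is positive. So both are positive.

Every prime $p\equiv2\pmod3$ divides $u^2-uv+v^2$ to an even power. If such a $p$ is odd, it does not divide $2k$, so it divides at most one of $k\pm s$, and $\ord_p(k-s)$ is even. Since $\ord_2(k+s)=1$, \eqref{eqn:normidentity} shows that $\ord_2(k-s)$ is even too. Therefore $k-s\equiv1\pmod3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Here $a=2(m-2)$ and $b=4-m$. For each $x_0\in\{0,\pm2,\pm3\}$ choose a different prime $p\equiv11\pmod{12}$ not dividing $a\ell(x_0)$; note that $\ell(x_0)$ is odd. Since $\leg3p=1$, there is a reduced class of $k$ modulo $p^2$ on which $p$ exactly divides $3k^2-\ell(x_0)^2$. Let $\mathcal K$ be the set of $k\geq1$ that lie in these five classes, satisfy $k\equiv m-4\pmod{2a}$, and have all their prime factors congruent to $1$ modulo $3$.

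The congruences just imposed are compatible with $k\equiv1\pmod3$, because $m-4\equiv1\pmod3$ if $3\mid a$. Together with it they define a reduced class modulo a fixed $q$. By Landau's method, $\gg_q K/\sqrt{\log K}$ integers $k'\leq K$ are composed of primes $p\equiv 1\pmod 3$ with $p\nmid q$. By Dirichlet's theorem, each such $k'$ can be moved into $\mathcal K$ by multiplying it by a prime from a fixed finite list. So $\mathcal K$ has $\gg_m K/\sqrt{\log K}$ elements up to $K$. For large $k\in\mathcal K$, the number $n:=3(k^2-b^2)/(4a)$ is a positive integer, and $h=3k^2$. We show that these $n$ have the required properties.

Suppose that \eqref{eqn:squares} holds with each of $|x|,|y|,|z|$ equal to $0$, $1$, or a prime. No length equals one of the five values $x_0$, since $3k^2-\ell(x_0)^2$ is not a sum of two squares. Thus $\gcd(xyz,6)=1$. This gives $\ell(x)\equiv m\equiv5k\pmod4$. It also gives $\ell(x)\not\equiv1\pmod3$, because $\ell(x)\equiv2x+1$ if $m\equiv 0\pmod 3$ and $\ell(x)\equiv2$ if $m\equiv2\pmod3$. As $3$ exactly divides $h$, none of the three squares is divisible by $3$. Hence $\ell(x)\equiv2\equiv5k\pmod3$. The same holds for $y$ and $z$, which contradicts Lemma \ref{lem:spinor}.

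It remains to find solutions in $\Z_p^\times$. For $p=2$, take $\ell(x)=\ell(y)=\ell(z)=k$, noting that $k-b\equiv2\pmod4$. For odd $p\mid a$ we have $p_m(x)\equiv x\pmod p$ as polynomials, so $p_m$ permutes $\Z_p^\times$, and every element of $\Z_p$ is a sum of three units. For $p\nmid a$ we need a solution of $X^2+Y^2+Z^2=3k^2$ with $X,Y,Z\not\equiv b\pmod p$. One of $\pm(k,k,k)$ works unless $p$ divides both $k$ and $b$. In that case $p\equiv1\pmod3$, and we lift the nonsingular solution $(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity modulo $p$.
\end{proof}

\section{Points on two quadrics in residue classes}\label{sec:duke}
Let $h\equiv 3\pmod 8$ be positive, and put
\[
q_+:=X^2+Y^2+Z^2,\qquad q_-:=Z^2+UV,\qquad \chi_+:=\leg{-h}{\cdot},\qquad\chi_-:=\leg{4h}{\cdot}.
\]
Let $\XX_\pm$ be the set of primitive integral solutions of $q_\pm=h$. For odd $M$, let $\XX_\pm(M)$ be the set of primitive solutions modulo $M$, and let $\E$ denote the average over this set. For odd $p$ and $e\geq1$,
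\begin{equation}\label{eqn:sigma}
|\XX_\pm(p^e)|=p^{2e}\sigma_p^\pm,\qquad \sigma_p^\pm:=\frac{1-p^{-2}}{1-\chi_\pm(p)p^{-1}}\geq1-\frac1p.
\end{equation}
Fix a smooth function $\Phi_0\geq0$, compactly supported in $\R\times(0,\infty)$, with $\Phi_0\geq1$ on $[-1,1]\times[1,2]$. For $T\geq1$ put $\Phi_T:=\Phi_0(Z,TU)$ in the case of $q_-$, and $\Phi_T:=1$ in the case of $q_+$.

\begin{proposition}\label{prop:duke}
There are absolute constants $A\geq1$ and $\delta_0\in(0,1/10)$, and numbers $0\leq c_\pm(h)\ll h^{1/2}L(1,\chi_\pm)$, such that for every odd $M$, every $T\geq1$, and every $\phi:\XX_\pm(M)\to[-1,1]$,
\[
\sum_{\mathbf x\in\XX_\pm}\phi(\mathbf x)\,\Phi_T\big(\mathbf x/\sqrt h\big)=c_\pm(h)\,\E\phi+O\big((MT)^Ah^{1/2-\delta_0}\big).
\]
\end{proposition}

This is Duke's theorem \cite{Duke} with polynomial uniformity, and the argument is known; compare \cite{CU}, \cite[Theorem 4.6]{ELMV}, and, in the definite case, \cite[Appendix C]{KWY}. We derive the form that we need, since it matters that $h$ may have a large square factor. The assumption that $M$ is odd removes the spinor contribution, as it does in \cite[Section 4]{BKK}.

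\begin{proof}
\emph{Step 1: reduction to a toric period.} Let $G$ be the special orthogonal group of $q_\pm$. For $q_+$ it is the projective unit group of the Hamilton quaternions, and we let $K_p$ be the stabilizer of $\Z_p^3$. Then $K_2=G(\Q_2)$ and $K_p\cong\PGL_2(\Z_p)$ for odd $p$. For $q_-$ the group is $\PGL_2$, acting by conjugation on $\left(\begin{smallmatrix}Z&U\\V&-Z\end{smallmatrix}\right)$, and we let $K_p=\PGL_2(\Z_p)$. Put $K=\prod_pK_p$, and let $K(M)\supseteq K_2$ be its principal congruence subgroup of level $M$.

By Witt's theorem, $G$ acts transitively on the solutions of $q_\pm=h$ over $\Q$ and over each completion. Moreover, $K_p$ acts transitively on the primitive solutions in $\Z_p^3$. Indeed, a matrix over $\Z_p$ that is not scalar modulo $p$ is $\operatorname{GL}_2(\Z_p)$-conjugate to its companion matrix. This applies to $q_-$ at $p=2$ as well, since $h\equiv3\pmod4$ prevents $U$ and $V$ from both being even.

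Choose $\mathbf x_0\in\XX_\pm$, which exists for $q_+$ by Gauss's theorem. Its stabilizer is the torus $S=F^\times/\Q^\times$, where $F=\Q(\sqrt{\mp h})$ has discriminant of absolute value $t$ or $4t$. Write $\mathbf x_0/\sqrt h=g_\infty\mathbf e$ with $g_\infty\in G(\R)$, where $\mathbf e$ is a fixed real point with stabilizer $H$. Choose $\alpha_\infty\in C_c^\infty(G(\R))$ with $\int_H\alpha_\infty(gu)\,du=\Phi_T(g\mathbf e)$. For $q_+$ we take a constant. For $q_-$ we take the left translate of a fixed function by a diagonal element of size $T$. Put
\[
\alpha_{\mathrm{fin}}(k):=\mathbf 1_K(k)\phi(k\mathbf x_0),\qquad\Psi(g):=\sum_{\gamma\in G(\Q)}(\alpha_\infty\otimes\alpha_{\mathrm{fin}})(\gamma g).
\]
Then $\Psi$ is a smooth, compactly supported, $K(M)$-invariant function on $G(\Q)\backslash G(\A)$. Its derivatives of any fixed order are $\ll T^{O(1)}$, and its mean is a fixed constant times $\E\phi$.

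Give $S(\A_{\mathrm{fin}})\cap K$ volume $1$, and transport the measure of $H$ to $S(\R)$. By unfolding and the transitivity above, the sum in the proposition equals
\[
\int_{S(\Q)\backslash S(\A)}\Psi(sg_\infty)\,ds.
\]
By the class number formula for orders, the domain of integration has volume $\asymp h^{1/2}L(1,\chi_\pm)$. Let $\mu$ denote the corresponding normalized average. It suffices to show that $\mu(\Psi)$ differs from the mean of $\Psi$ by $O((MT)^Ah^{-2\delta_0})$. We expand $\Psi$ spectrally.

\emph{Step 2: characters.} A one-dimensional constituent is $\chi\circ\operatorname{Nrd}$ with $\chi^2=1$, and it is trivial on $K_2$. Its period vanishes unless $\chi$ is trivial or equals the character $\chi_F$ of $F$. The latter case cannot occur. For $q_-$ the group $\operatorname{Nrd}(K_2)$ contains $\Z_2^\times$ and $2$ ramifies in $F$. For $q_+$ it is all of $\Q_2^\times$ and $2$ is inert in $F$. So the characters contribute exactly the mean of $\Psi$.

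\emph{Step 3: the remaining spectrum.} Let $v=\otimes v_p$ be a factorizable $K(M)$-invariant unit vector in a cuspidal or unitary Eisenstein representation $\pi$, taken from an orthonormal basis of weight vectors. Let $\lambda\geq1$ be its eigenvalue for $1+\Delta$, where $\Delta$ is the standard positive elliptic Laplacian on $G(\R)$. The analytic conductor of $\pi$ is $\ll(M\lambda)^{O(1)}$. We apply Waldspurger's formula \cite{Wal}, or Hecke's formula \cite{Wie} in the Eisenstein case, together with the standard lower bounds for $L$-functions on the line $\operatorname{Re}s=1$ (see \cite{HL} for the adjoint). This gives
\begin{equation}\label{eqn:wald}
|\mu(v)|^2\ll(M\lambda)^{O(1)}h^\varepsilon\,\frac{|L(\frac12,\pi)L(\frac12,\pi\otimes\chi_F)|}{t^{1/2}}\,I_\infty\prod_{p\mid2Mh}I_p.
\end{equation}
Here $I_p=\int_{S(\Q_p)}|\langle sv_p,v_p\rangle|\,ds$, the maximal compact subgroup having volume $1$, and $I_\infty$ is the analogous integral over $H$.

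The subconvexity bound of Michel and Venkatesh \cite[Theorem 1.1]{MV} gives $L(\frac12,\pi\otimes\chi_F)\ll(M\lambda)^{O(1)}t^{1/2-\delta_1}$ with an absolute $\delta_1>0$. The exponent $7/64$ towards the Ramanujan conjecture \cite{KS} and the resulting decay of matrix coefficients \cite[Section 9]{Ven} give $I_\infty\ll1$. They also give, whenever $G$ splits at $p$,
\[
|\langle gv_p,v_p\rangle|\ll p^{3\ord_pM}p^{-d(o,go)/3}.
\]
Here $o$ is the vertex of the Bruhat--Tits tree fixed by $K_p$, and $d$ is the distance in the tree. For $q_+$ we have $I_2\ll1$ by compactness.

Let $e=\ord_pf$. As $\mathbf x_0$ is primitive, $o$ lies at distance $e$ from the vertex, edge, or apartment formed by the lattices stable under the maximal order of $F_p$. For $0\leq j\leq e$, the elements of $S(\Q_p)$ that fix the vertex at distance $j$ from this set on the path to $o$ have measure $\ll p^{-j}$. If $j$ is maximal for such an element $s$, then $d(o,so)=2(e-j)$. Every other element has $d(o,so)=2e+k$ for some $k\geq1$, and each $k$ accounts for measure $O(1)$. Therefore
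\[
p^{-3\ord_pM}I_p\ll\sum_{j=0}^ep^{-j-2(e-j)/3}+\sum_{k\geq1}p^{-(2e+k)/3}\ll p^{-2e/3}.
\]
So \eqref{eqn:wald} is $\ll(M\lambda)^{O(1)}h^\varepsilon t^{-\delta_1}f^{-2/3}$, which saves a fixed power of $h=tf^2$.

Finally, the basis vectors of eigenvalue at most $\lambda$ have spectral measure $\ll(M\lambda)^{O(1)}$, and $\|(1+\Delta)^j\Psi\|_2\ll_jT^{O(1)}$. The Cauchy--Schwarz inequality with a large fixed $j$ completes the proof.
\end{proof}

From now on we put $\gamma:=\delta_0/(3A+3)$ and assume that $25\eta\leq\gamma$.

\section{Error from primes in arithmetic progressions}\label{sec:level}
Let $\mathcal I$ be the set of primes in $(B/(10a),B/(5a)]$. For $\gcd(c,q)=1$ put
\[
\Delta(q,c):=\#\{z\in\mathcal I:z\equiv c\ (\mathrm{mod}\ q)\}-\frac{|\mathcal I|}{\varphi(q)}.
\]
With $D:=B^{1-6\eta}$, define
\[
\mathcal E(h):=\sum_{W\leq B^\eta}\ \sum_{\substack{d\leq D\text{ squarefree}\\ \gcd(d,a)=1}}\ \sum_{\substack{c\in(\Z/dW)^\times\\ \ell(c)^2\equiv h\ (\mathrm{mod}\ d)}}|\Delta(dW,c)|.
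\]
We call $h$ \emph{regular} if $\mathcal E(h)\leq B^{1-\eta}$. The next proposition is the only place in which we discard values of $h$.

\begin{proposition}\label{prop:level}
Fewer than $B^{1-6\eta}$ integers $h\in(B^2,2B^2]$ fail to be regular.
\end{proposition}
\begin{proof}
Suppose that there are $H\geq D$ of them, and let $H(d,c)$ be the number that are congruent to $c$ modulo $d$. By the divisor bound,
\[
\sum_{d\leq D}\sum_{c\ (\mathrm{mod}\ d)}H(d,c)^2=\sum_{h,h'}\#\{d\leq D:d\mid h-h'\}\ll HD+H^2B^\varepsilon\ll H^2B^\varepsilon.
\]
For $d$ as in $\mathcal E(h)$, a residue modulo $d$ equals $\ell(c)^2$ for $O(WB^\varepsilon)$ classes $c$ modulo $dW$. Hence, summing over the irregular $h$ and using the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:CS}
\sum_h\mathcal E(h)\ll HB^{\eta+\varepsilon}\Bigg(\sum_{q\leq B^{1-5\eta}}\ \sum_{c\in(\Z/q)^\times}\Delta(q,c)^2\Bigg)^{1/2}.
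\end{equation}
All primes in $\mathcal I$ exceed $q$. Expanding in characters and passing to primitive ones, we bound the double sum by
\[
\ll B^\varepsilon\sum_{1<q\leq B^{1-5\eta}}\frac1q\ \sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ q)}\Bigg|\sum_{z\in\mathcal I}\chi(z)\Bigg|^2.
\]
By \eqref{eqn:pnt}, the terms with $q\leq B^{1/10}$ contribute $\ll B^{19/10+\varepsilon}$. By the large sieve inequality \cite[Theorem 7.13]{IK}, applied to dyadic ranges, the others contribute $\ll B^{1+\varepsilon}(B^{1-5\eta}+B^{9/10})$. Since $5\eta<1/10$, \eqref{eqn:CS} gives
\[
HB^{1-\eta}\ll HB^{1-3\eta/2+\varepsilon}.
\]
This is false for small $\varepsilon$ and large $B$.
\end{proof}

\section{Rotations by Gaussian primes}\label{sec:rotations}

\subsection{The primes dividing $30a$}
Let $J\geq2$ be the absolute constant supplied by the next lemma, and put $q_0:=15^Ja_1^2$. We call $\xi\in\Z[i]$ \emph{tame} if $\xi=\ell(x)+i\ell(y)$ for integers $x,y$ such that neither is divisible by $2^J$, $3^J$, or $5^J$, and $\gcd(xy,a_1)=1$. In particular $xy\neq0$.

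For $\alpha,\beta$ that are integral at the primes dividing $2q$, with $q$ odd, we write $\alpha\sim_q\beta$ if
\[
\alpha\equiv\beta\pmod q\qquad\text{and}\qquad\alpha\equiv i^k\beta\pmod{2^J}\text{ for some }k.
\]

\begin{lemma}\label{lem:tame}
There is an absolute $J\geq 2$ with the following property. Suppose that $\xi\in\Z[i]$ satisfies $\Nm\xi\equiv2\pmod8$ and $\Nm\xi\equiv2b^2\pmod a$, and that $\Nm\xi$ is divisible by neither $27$ nor $5$. Then there is $c\in C(2^Jq_0)$ such that every $\xi'\in\Z[i]$ with $\xi'\sim_{q_0}c\xi$ is tame.
\end{lemma}
\begin{proof}
We choose $c$ one prime at a time. Suppose that $p^e$ exactly divides $a_1$, with $e\geq1$. Then
\[
\ell(x)^2+\ell(y)^2\equiv2b^2+2ab(x+y)\pmod{p^{e+1}}.
\]
Every residue modulo $p$ is a sum of two units, so this is congruent to $\Nm\xi$ for suitable units $x,y$. Take $c\equiv(\ell(x)+i\ell(y))/\xi\pmod{p^{e+1}}$.

Now let $p\in\{2,3,5\}$ with $p\nmid a_1$. The orbit of $\xi$ under the norm-one elements of $\Z_p[i]$ is infinite, and at most eight of its points have a coordinate equal to $\pm b$. So for some $J$ it contains a point with neither coordinate congruent to $\pm b$ modulo $p^J$. The pairs $(\xi,b)\in\Z_p[i]\times\Z_p$ with $\ord_p\Nm\xi\leq2$ form a compact set, so one $J$ works for all of them. The property obtained is unaffected by multiplication by $i$. Finally, both coordinates of $\xi'$ are odd, so they are congruent to $b$ modulo $2$ when $a$ is even.
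\end{proof}

\subsection{Choice of the rotations}
Let $\mathcal U$ be the set of pairs $(\pi,\epsilon)$, where $\epsilon\in\{\pm1,\pm i\}$ and $\pi\in\Z[i]$ has prime norm $p\in(P,2P]$ with $\leg hp=1$. To such a pair we attach the \emph{rotation} $u:=\epsilon\bar\pi/\pi$. If $\pi\mid\xi$, then $u\xi$ is a Gaussian integer with the same norm as $\xi$.

\begin{lemma}\label{lem:equi}
There is an absolute $\kappa_0>0$ such that, uniformly for odd $q\leq q_0\Theta$ and $c\in C(2^Jq)$, the number of pairs in $\mathcal U$ with $u\sim_qc$ is
\[
(\kappa_0+o(1))\frac{P}{|C(q)|\log P}.
\]
\end{lemma}
\begin{proof}
By Hilbert's Theorem 90 and the identity $(1-i)/(1+i)=-i$, the map $\alpha\mapsto\bar\alpha/\alpha$ sends $(\Z[i]/2^Jq)^\times$ onto $C(q)\times C(2^J)/\langle i\rangle$. So for each $\epsilon$ the condition $u\sim_qc$ confines $\pi$ to one coset of the kernel. If $p=\Nm\pi$ is a prime not dividing $2h$, then $p\equiv1\pmod4$ and $\leg hp=\leg pt$. Up to an error $O(P^{1/2})$, we must therefore sum
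\[
\frac12+\frac12\leg{\Nm\pi}t
\]
over the prime elements with norm in $(P,2P]$ in these four cosets. We use \eqref{eqn:pnt}. Its error terms total $\ll\Theta^{O(1)}P^{9/10}\LL^2$, which is negligible. The summand $1/2$ gives the stated main term.

If $t\nmid q$, the character $\leg{\Nm(\cdot)}t$ is not induced by a character modulo $2^Jq$, so the second summand has no main term. If $t\mid q$, it is constant on each coset, since $\bar\pi/\pi$ determines $\pi$ modulo $q$ up to a rational factor. Replacing $\epsilon$ by $i\epsilon$ multiplies this class by $1+i$, and hence multiplies the constant by $\leg2t=-1$. So the four main terms cancel.
\end{proof}

Put $r:=\lceil12\log\Theta\rceil$. The following random choice is in the spirit of Alon and Roichman \cite{AR}.

\begin{lemma}\label{lem:rotations}
There are pairs in $\mathcal U$ with distinct norms and with rotations $u_c$ $(c\in C(2^Jq_0))$ and $u_1,\dots,u_r$ such that the following hold.
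\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item We have $u_c\sim_{q_0}c$ for every $c$, and $u_j\sim_{q_0}1$ for $1\leq j\leq r$.
\item If $e\leq\Theta$ is coprime to $30a$ and $\psi$ is a non-trivial character of $C(e)$, then
\[
\prod_{j=1}^r\frac{|1+\psi(u_j)|}2\leq\Theta^{-1}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The boundedly many $u_c$ exist by Lemma \ref{lem:equi}. Choose the other $r$ pairs independently and uniformly among those with $u\sim_{q_0}1$. With probability $1-o(1)$ all the norms are distinct. By Lemma \ref{lem:equi} with $q=q_0e$, the expectation of $|1+\psi(u_j)|^2/4$ is $1/2+o(1)\leq3/5$. There are at most $\Theta^3$ pairs $(e,\psi)$. So the sum over $(e,\psi)$ of the squares of the products in (2) has expectation at most $\Theta^3(3/5)^r\leq\Theta^{-3}$. By Markov's inequality, (2) holds with probability at least $1-\Theta^{-1}$.
\end{proof}

We fix such a choice, which depends on $h$, and write $\pi_c$ and $\pi_j$ for the corresponding Gaussian primes. Let $\Pi$ be the product of all of them, and put
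\[
Q:=\Nm\Pi,\qquad W:=Q^2\prod_{p\leq w}p^3.
\]
Then $\log Q\ll\LL^{5/6}$ and $W=Q^2\Theta^{o(1)}=B^{o(1)}$.

\section{Main term and error term from the half-dimensional sieve}\label{sec:half}
In this section $h$ is admissible and regular. All implied constants are absolute; in particular they do not depend on $\eta$. We write $\chi=\chi_-$ and
\[
\nu(z):=h-\ell(z)^2.
\]
For $z\in\mathcal I$ we have $|\ell(z)|\leq B/2$, so $0<\nu(z)\leq h$. Also $\nu(z)\equiv2\pmod8$ and $\nu(z)\equiv2b^2\pmod a$.

\begin{lemma}\label{lem:class}
There are a reduced class $z_0$ modulo $W$ and a number $\nu_0\in\{2Q,18Q\}$ such that, for all $z\equiv z_0\pmod W$, the quotient $\nu(z)/\nu_0$ is an integer that is coprime to $W$ and congruent to $1$ modulo $4$. If $\nu_0=18Q$, then $3\nmid h$.
\end{lemma}
\begin{proof}
Take $z_0$ odd. An odd prime dividing $a$ never divides $\nu(z)$. For $5\leq p\leq w$ with $p\nmid a$, the polynomial $\nu$ has at most two roots modulo $p$, so some unit is not a root. If $3\nmid a$, then both units are roots modulo $3$ only when $3\mid b$ and $h\equiv1\pmod3$. In that case $h-9$ is the square of a unit modulo $27$, so we can arrange that $\nu(z_0)\equiv9\pmod{27}$, and we take $\nu_0=18Q$. For $p\mid Q$, the polynomial $\nu$ has two simple roots modulo $p$. At least one is a unit, and it has a lift modulo $p^2$ at which $p$ exactly divides $\nu$. The congruence modulo $4$ follows from $\nu(z)\equiv\nu_0\equiv2\pmod8$.
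\end{proof}

Let $\mathcal Z:=\{z\in\mathcal I:z\equiv z_0\pmod W\}$, and put
\[
y_0:=B^{1-8\eta},\qquad\mathfrak M:=\frac B{aW}\left(\frac{\log w}\LL\right)^{3/2}.
\]
Let $\mathcal Z'$ be the set of $z\in\mathcal Z$ for which $\nu(z)/\nu_0$ has no prime factor $p\equiv3\pmod4$ with $p<y_0$.

\begin{lemma}\label{lem:lower}
We have $|\mathcal Z'|\gg\eta^{1/2}\mathfrak M$.
\end{lemma}
\begin{proof}
We must sift by the primes $p\equiv3\pmod4$ in $(w,y_0)$, none of which divides $aW$. Let $g(p)$ be the proportion of units modulo $p$ that are roots of $\nu$, so that $g(p)\leq(1+\chi(p))/(p-1)$. For squarefree $d$ composed of these primes,
\[
\#\{z\in\mathcal Z:d\mid\nu(z)\}=g(d)\frac{|\mathcal I|}{\varphi(W)}+r_d,\qquad\sum_{d\leq B^{1-6\eta}}|r_d|\leq\mathcal E(h)\leq B^{1-\eta}.
\]

Split the sifting primes into $\mathcal P_1$, consisting of those up to $\LL^{100}$, and $\mathcal P_2$, consisting of the rest. On $\mathcal P_1$ the function $g$ has dimension $2$, and we use Lemma \ref{lem:sieve} (1) with level $B^\eta$, so that $s\to\infty$. On $\mathcal P_2$ it has dimension $1/2$, by Lemma \ref{lem:mertens} (1) applied to the non-principal characters $\leg{-4}\cdot$, $\chi$, and $\leg{-4}\cdot\chi$. There we use Lemma \ref{lem:sieve} (2) with level $B^{1-7\eta}$, so that $s-1\geq\eta$.

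Let $\theta_j$ indicate that $\nu(z)$ has no prime factor in $\mathcal P_j$, and let $\theta_j^\pm$ be the corresponding sieve bounds. We use the inequality of the vector sieve \cite{BF},
\[
\theta_1\theta_2\geq\theta_1^+\theta_2^--(\theta_1^+-\theta_1^-)\theta_2^+.
\]
Summing over $\mathcal Z$ gives
\[
|\mathcal Z'|\geq\big(c\sqrt\eta-o(1)\big)\frac{|\mathcal I|}{\varphi(W)}\prod_{p\in\mathcal P_1\cup\mathcal P_2}(1-g(p))-3B^{1-\eta}.
\]
The product is $\gg(\log w/\LL)^{1/2}$ by Lemma \ref{lem:mertens} (1), and $|\mathcal I|/\varphi(W)\asymp B\log w/(aW\LL)$. Since $W=B^{o(1)}$, the lemma follows.
\end{proof}

The elements of $\mathcal Z'$ that are useless to us can be counted on the hyperboloid $q_-=h$.

\begin{lemma}\label{lem:upper}
The number of $z\in\mathcal Z'$ for which $\nu(z)/\nu_0$ has a prime factor congruent to $3$ modulo $4$ is $\ll\eta^{3/2}\mathfrak M$.
\end{lemma}
\begin{proof}
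The number of such prime factors, counted with multiplicity, is even because $\nu(z)/\nu_0\equiv1\pmod4$. It is less than three because $y_0^3>h$. So
\[
\nu(z)=\nu_0sp_1p_2,\qquad y_0\leq p_1\leq p_2,\qquad s\leq2B^{16\eta},
\]
where $s$ is coprime to $W$ and composed of primes congruent to $1$ modulo $4$. The point
\[
(Z,U,V):=(\ell(z),p_1,\nu_0sp_2)
\]
satisfies $Z^2+UV=h$ and determines $z$. If it is not primitive, then $p_1$ divides both $h$ and $\ell(z)$. This happens for $O(B^{8\eta})$ values of $z$, which we ignore. Since $y_0\leq U\leq\sqrt h$, we have $TU/\sqrt h\in[1,2]$ for one of the $O(\eta\LL)$ powers of two $T\in[1,3B^{8\eta}]$.

Fix $s$ and $T$, and let $W'$ be the odd part of $aW$. Our point satisfies
\begin{equation}\label{eqn:conditions}
Z\equiv\ell(z_0)\ (\mathrm{mod}\ W'),\qquad\gcd(U,W's)=1,\qquad s\mid V.
\end{equation}
Let $\rho(s)$ be the number of solutions of $Z^2\equiv h\pmod s$. When $U$ is a unit, $V$ is determined by $Z$ and $U$. So by \eqref{eqn:sigma}, the proportion of $\XX_-(W's)$ satisfying \eqref{eqn:conditions} is
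\[
\beta_s:=\frac{\rho(s)}{W's}\prod_{p\mid W's}\frac{1-1/p}{\sigma_p^-}.
\]
Each factor in the product is at most $1$, and $L(1,\chi)\ll\prod_{2<p\leq w}\sigma_p^-$ by Lemma \ref{lem:mertens} (1). Hence
\begin{equation}\label{eqn:beta}
c_-(h)\beta_s\ll\frac{B}{aW\log w}\cdot\frac{\rho(s)}s.
\end{equation}

Next, $(Z-b)UV=az\nu_0sp_1p_2$ is divisible by no prime $p<B^\gamma$ with $p\nmid Wsh(h-b^2)$. For such $p$, the conditions $Z\equiv b$, $U\equiv0$, and $V\equiv0$ hold for $p-1$, $(1+\chi(p))p$, and $(1+\chi(p))p$ points of $\XX_-(p)$, respectively. Any two of them hold for at most two points. So the proportion of points with $p\mid(Z-b)UV$ is
\[
g_1(p)=\frac{3+2\chi(p)}p+O(p^{-2}).
\]
We apply the upper bound weights of Lemma \ref{lem:sieve} (1), with dimension $5$ and level $B^\gamma$, sifting by these primes up to a small fixed power of $B$. By both parts of Lemma \ref{lem:mertens}, we have $\prod_p(1-g_1(p))\ll(\log w/\LL)^3$. Proposition \ref{prop:duke}, with moduli $M=W'sd$, and \eqref{eqn:beta} now bound the number of our points with the given $s$ and $T$ by
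\begin{equation}\label{eqn:fixedsT}
\ll\frac B{aW}\cdot\frac{(\log w)^2}{\LL^3}\cdot\frac{\rho(s)}s+B^\gamma(W'sB^\gamma T)^AB^{1-2\delta_0}.
\end{equation}
Summed over $s$ and $T$, the last term is $\ll B^{1-2\delta_0+(A+1)(\gamma+25\eta)}\leq B^{1-\delta_0}$, which is negligible.

For odd $p$ and $e\geq 1$ we have $\rho(p^e)=1+\chi(p)$ if $p\nmid h$, and $\rho(p^e)\leq2p^{\lfloor e/2\rfloor}$ in general. Using Lemma \ref{lem:mertens} once more,
\[
\sum_s\frac{\rho(s)}s\ll\prod_{\substack{w<p\leq2B^{16\eta}\\ p\equiv1\ (\mathrm{mod}\ 4)}}\left(1+\frac{1+\chi(p)}{p-1}\right)\prod_{\substack{p\mid h\\ p>w}}\left(1+O\Big(\frac1p\Big)\right)\ll\left(\frac{\eta\LL}{\log w}\right)^{1/2}.
\]
So the first term of \eqref{eqn:fixedsT}, summed over $s$ and the $O(\eta\LL)$ values of $T$, is $\ll\eta^{3/2}\mathfrak M$.
\end{proof}

We now fix $\eta$ so small that the bound in Lemma \ref{lem:upper} is at most half of that in Lemma \ref{lem:lower}. This gives the following.

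\begin{proposition}\label{prop:oneprime}
If $h$ is admissible and regular, then at least $BQ^{-2}\Theta^{-o(1)}$ primes $z\in\mathcal Z$ have the property that every prime factor of $\nu(z)/\nu_0$ is congruent to $1$ modulo $4$.
\end{proposition}

\section{Sieving over rotations and the proof of Theorem \ref{thm:main}}\label{sec:final}
Implied constants may now depend on $a$ and $b$. We write points of $\XX_+$ as $(\xi,Z)$ with $\xi=X+iY$, and put
\[
G(\xi):=(X-b)(Y-b),\qquad\mathcal S:=\{(\xi,Z)\in\XX_+:Z\equiv\ell(z_0)\ (\mathrm{mod}\ Q^2),\ \pi_1\cdots\pi_r\mid\xi\}.
\]
For $I\subseteq\{1,\dots,r\}$ let $u_I:=\prod_{j\in I}u_j$. If $(\xi,Z)\in\mathcal S$, then $(u_I\xi,Z)\in\XX_+$ for every $I$.

The points supplied by Proposition \ref{prop:oneprime} are a sparse subset of $\mathcal S$, and we know nothing about the distribution of their coordinates $X$ and $Y$. We therefore show that the points of $\mathcal S$ without a good rotation are sparser still.

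\begin{proposition}\label{prop:rotationsieve}
There is an absolute $\gamma_1>0$ with the following property. For all but $O(BQ^{-2}\Theta^{-1/7})$ points $(\xi,Z)\in\mathcal S$, there is an $I$ such that $G(u_I\xi)$ is divisible by no prime $p<B^{\gamma_1}$ with $p\nmid30a$ and $p\nmid\xi$.
\end{proposition}
\begin{proof}
\emph{Step 1: the primes dividing $Q$.} Let $p\mid Q$ and $Z\equiv\ell(z_0)\pmod{p^2}$. Then $p$ exactly divides $h-Z^2$. Using $\Z[i]/p^2\cong(\Z/p^2)^2$, we see that $\Nm\xi\equiv h-Z^2\pmod{p^2}$ has exactly $\varphi(p^2)$ solutions divisible by a prescribed prime above $p$. Modulo $p$ they are evenly spread over the $p-1$ nonzero points of a line on which both $X$ and $Y$ are injective. So the congruences defining $\mathcal S$ hold on a proportion $\beta\ll Q^{-2}$ of $\XX_+(Q^2)$, and $p\mid G(\xi)$ holds on at most a fraction $2/(p-1)$ of these classes.

For fixed $I$, multiplication by $u_I$ maps $\mathcal S$ injectively into the set defined in the same way with $\bar\pi_j$ in place of $\pi_j$ for $j\in I$. Since $c_+(h)\ll B\LL$, Proposition \ref{prop:duke} shows that $\gcd(G(u_I\xi),Q)>1$ for $O(BQ^{-2}\LL^2/P)$ points of $\mathcal S$. By Markov's inequality, all but $O(BQ^{-2}\LL^7/P)$ points of $\mathcal S$ satisfy
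\begin{equation}\label{eqn:Qgood}
\#\{I:\gcd(G(u_I\xi),Q)>1\}\leq2^r\LL^{-5}.
\end{equation}

\emph{Step 2: the sieve.} Let $\mathcal P$ be the set of primes $p<B^{\gamma_1}$ not dividing $30aQ$. For $p\in\mathcal P$, let $\iota_p(\xi)$ be $1$ if $p\mid G(\xi)$ and $p\nmid\xi$, and $0$ otherwise. Put
\[
g_p(\xi):=\frac1{|C(p)|}\sum_{c\in C(p)}\iota_p(c\xi),\qquad v_p:=\iota_p-g_p,
\]
and extend $\iota$, $g$, and $v$ multiplicatively to squarefree indices. The group $C(p)$ acts freely on the nonzero residues, and at most four points of an orbit have $p\mid G$. Hence $g_p(\xi)\leq4/(p-1)\leq2/3$, so for each $\xi$ this density has dimension $4$.

Let $\lambda_d$ be the lower bound weights of Lemma \ref{lem:sieve} (1) of level $B^\gamma$, and define
\[
\Sigma(\xi):=2^{-r}\sum_I\sum_d\lambda_d\,\iota_d(u_I\xi),\qquad\Sigma_0(\xi):=\sum_d\lambda_d\,g_d(\xi).
\]
If $\gamma_1$ is a sufficiently small absolute constant, then
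\begin{equation}\label{eqn:model}
\Sigma_0(\xi)\gg\LL^{-4}\qquad\text{for every }\xi.
\end{equation}
Expand $(\Sigma-\Sigma_0)^2$ as a sum over pairs $d,d'$. Each term is bounded by $1$ and has period at most $B^{2\gamma}$, coprime to $2Q$. By Proposition \ref{prop:duke} and the choice of $\gamma$,
\begin{equation}\label{eqn:variance}
\sum_{(\xi,Z)\in\mathcal S}\big(\Sigma(\xi)-\Sigma_0(\xi)\big)^2=c_+(h)\beta\,\E(\Sigma-\Sigma_0)^2+O(B^{1-\delta_0}),
\end{equation}
where $\E$ is now the average over $\prod_{p\in\mathcal P}\XX_+(p)$.

\emph{Step 3: the local variance.} Below, $e$ runs over squarefree products of primes in $\mathcal P$. Substituting $\iota_p=g_p+v_p$, we obtain
\[
\Sigma-\Sigma_0=\sum_{e>1}\Lambda_e\,\bar v_e,\qquad\Lambda_e:=\sum_{d:\,e\mid d}\lambda_dg_{d/e},\qquad\bar v_e(\xi):=2^{-r}\sum_Iv_e(u_I\xi).
\]
The functions $\Lambda_e$ are invariant under every $C(p)$, and $|\Lambda_e|\leq\prod_p(1+g_p)\ll\LL^4$. If $p$ divides exactly one of $e$ and $e'$, then averaging over $C(p)$ annihilates $\Lambda_e\bar v_e\Lambda_{e'}\bar v_{e'}$. Hence
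\begin{equation}\label{eqn:orthogonal}
\E(\Sigma-\Sigma_0)^2\ll\LL^8\sum_{e>1}\E\,\bar v_e^{\,2}.
\end{equation}

First let $1<e\leq\Theta$. For fixed $\xi$, the function $c\mapsto v_e(c\xi)$ on $C(e)$ has mean zero and is bounded by $1$. Averaging over the $u_I$ multiplies its component along a character $\psi$ by $\prod_j(1+\psi(u_j))/2$. By Lemma \ref{lem:rotations} (2) and Parseval's identity, $\E\,\bar v_e^{\,2}\leq\Theta^{-2}$. So these $e$ contribute at most $\Theta^{-1}$ to the sum in \eqref{eqn:orthogonal}.

For $e>\Theta$ we expand the square:
\[
\E\,\bar v_e^{\,2}=4^{-r}\sum_{I,I'}\prod_{p\mid e}k_p(I,I'),\qquad k_p(I,I'):=\E\big[\iota_p(u_I\xi)\iota_p(u_{I'}\xi)\big]-\E\,g_p^2.
\]
We always have $k_p(I,I')\ll1/p$. So the terms with $I=I'$ contribute $\ll2^{-r}\LL^{O(1)}$ in total.

Suppose that $I\neq I'$, and write $Qu_I/u_{I'}=\alpha_1+i\alpha_2$ with $\alpha_1,\alpha_2\in\Z$. The quotient $u_I/u_{I'}$ has absolute value $1$ and is not a power of $i$, so $0<|\alpha_1\alpha_2|\leq Q^2$. If $p\nmid\alpha_1\alpha_2$, then each coordinate of $u_I\xi$ and each coordinate of $u_{I'}\xi$ are independent linear forms in $\xi$ modulo $p$. Thus $\iota_p(u_I\xi)\iota_p(u_{I'}\xi)$ is supported on at most four residues $\xi$, and hence on at most eight points of $\XX_+(p)$. So $k_p(I,I')\ll p^{-2}$ for these $p$. By Rankin's trick,
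\begin{align*}
\sum_{e>\Theta}\prod_{p\mid e}|k_p(I,I')|&\leq\Theta^{-1/4}\prod_p\big(1+O(p^{-7/4})\big)\prod_{p\mid\alpha_1\alpha_2}\big(1+O(p^{-3/4})\big)\\
&\ll\Theta^{-1/4}\exp\big(O((\log Q)^{1/4})\big)\ll\Theta^{-1/5},
\end{align*}
since $(\log Q)^{1/4}\ll\LL^{5/24}=o(\log\Theta)$. Altogether, $\E(\Sigma-\Sigma_0)^2\ll\Theta^{-1/6}$.

\emph{Step 4: conclusion.} By \eqref{eqn:model} and \eqref{eqn:variance}, all but $O(BQ^{-2}\LL^9\Theta^{-1/6})$ points of $\mathcal S$ satisfy $\Sigma(\xi)\geq\Sigma_0(\xi)/2\gg\LL^{-4}$. Since the $\lambda_d$ are lower bound weights, such a point has $\gg2^r\LL^{-4}$ sets $I$ with $\iota_p(u_I\xi)=0$ for all $p\in\mathcal P$. If \eqref{eqn:Qgood} also holds, then one of these sets has $\gcd(G(u_I\xi),Q)=1$. For $p\in\mathcal P$ we have $p\mid u_I\xi$ if and only if $p\mid\xi$, so this $I$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
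Let $h\in(B^2,2B^2]$ be admissible and regular, and let $z$ be one of the primes in Proposition \ref{prop:oneprime}. Then $\nu(z)/\nu_0=\Nm\zeta$ for some $\zeta\in\Z[i]$ that is divisible by no rational prime. Put $\xi_0:=(1+i)\Pi\zeta$ if $\nu_0=2Q$, and $\xi_0:=3(1+i)\Pi\zeta$ if $\nu_0=18Q$. Then $\Nm\xi_0=\nu(z)$, and $\xi_0$ satisfies the hypotheses of Lemma \ref{lem:tame}. Let $c$ be the class given by that lemma, and put $\xi:=u_c\xi_0$.

The Gaussian integer $\xi$ is divisible by $\pi_1\cdots\pi_r$. It is divisible by no rational prime, except by $3$ when $\nu_0=18Q$, and in that case $3\nmid h$. Hence $(\xi,\ell(z))$ is primitive and belongs to $\mathcal S$. By Lemma \ref{lem:rotations} (1), we have $u_I\xi\sim_{q_0}c\xi_0$ for every $I$. So every $u_I\xi$ is tame.

Different primes $z$ give different points of $\mathcal S$, so we have constructed at least $BQ^{-2}\Theta^{-o(1)}$ points. For large $B$ this exceeds the number of exceptions in Proposition \ref{prop:rotationsieve}. Choose a point that is not exceptional, let $I$ be the set given by that proposition, and write
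\[
u_I\xi=\ell(x)+i\ell(y).
\]
Then $(x,y,z)$ solves \eqref{eqn:squares}, and $G(u_I\xi)=a^2xy$. Apart from $2$, $3$, and $5$, each of which occurs fewer than $J$ times, every prime factor of $x$ or of $y$ is at least $B^{\gamma_1}$. Since $0<|x|,|y|\leq2B$, it follows that
\[
\Omega(x),\Omega(y)\leq R:=3J+\gamma_1^{-1}+1.
\]

By Proposition \ref{prop:level}, fewer than $B^{1-6\eta}$ admissible $h\in(B^2,2B^2]$ lack such a solution once $B$ is large. Summing over dyadic ranges of $h$ proves both parts of the theorem with $\delta=3\eta$.
\end{proof}

\end{document}
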